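# The Strauss conjecture outside planar obstacles: trapping, Neumann conditions and the exact critical nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith, Sogge and Wang proved small-data global existence for $\Box u=F(u)$, $F=O(|u|^p)$, $p>p_c=(3+\sqrt{17})/2$, outside a smooth nontrapping planar obstacle with Dirichlet conditions. We extend this to Neumann conditions and to Lipschitz, trapping obstacles with a polynomial resolvent bound, of a degree limited by the smoothness of $F$ and the data. We also reach the critical nonlinearities $|u|^{p_c}\omega(|u|)$ with $\int_0^1\omega(s)^{p_c}\,ds/s<\infty$. This integral condition is necessary. For complex-valued solutions a polynomial resolvent bound is also necessary: without one, arbitrarily small smooth data blow up for every $p>1$. Finally, we prove sharp lower bounds on the lifespan for $2<p\le p_c$.

## 1. Introduction

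Let $\mathcal K\subset\mathbb R^2$ be the closure of a bounded Lipschitz open set, with $\Omega=\mathbb R^2\setminus\mathcal K$ connected. Let $P^2=-\Delta$ be the Dirichlet or Neumann Laplacian on $\Omega$, with $P\ge0$. We allow $\mathcal K=\emptyset$ and count it as a Neumann case. We study
$$u_{tt}+P^2u=F(u),\qquad u(0)=f,\quad u_t(0)=g,\tag{1.1}$$
where $u$ takes values in $\mathbb R^d$. The Strauss exponent $p_c$ is the positive root of $p^2-3p-2=0$.

### Previous results

* Without an obstacle, global existence for $p>p_c$ is due to Glassey [G].
* Smith, Sogge and Wang [SSW] proved it outside smooth nontrapping obstacles with Dirichlet conditions. They assume $|F(u)|+|u||F'(u)|\lesssim|u|^p$ and smallness of
$$\sum_{|a|\le2}\|Z^af\|_{L^{q_p}}+\sum_{|a|\le1}\|Z^ag\|_{L^{q_p}},\qquad Z=(\partial_1,\partial_2,\partial_\theta),\quad \tfrac1{q_p}=\tfrac12+\tfrac1{p-1}.\tag{1.2}$$
To my knowledge this remains the best global result in planar exterior domains. Weak trapping has been allowed in dimensions three and four by Yu [Y] and by Metcalfe and Wang [MW].
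* Lai, Liu, Wakasa and Wang [LLWW] proved upper bounds on the lifespan for $p\le p_c$ outside smooth simply connected Dirichlet obstacles. They list the lower bounds as open, and expect their bounds to be sharp for $2<p\le p_c$ and nontrapping obstacles.
* For $F=|u|^{p_c}\omega(|u|)$ without an obstacle, Chen and Reissig [CR] proved blow-up when $\lim_{s\to0}\omega(s)(\log\frac1s)^{1/p_c}$ is large. Wang and Zhang [WZ] found the exact integral condition in $\mathbb R^3$ and conjectured it in all dimensions.

### Hypotheses

Write $B_R=\{|x|<R\}$ and $\Omega_R=\Omega\cap B_R$, and rescale so that $\mathcal K\subset B_1$. An unmarked norm is an $L^2$ norm or an operator norm on $L^2$. Let $\mathcal R(\tau)=(P^2-(\tau+i0)^2)^{-1}$. For $N\ge0$ our geometric hypothesis is
$$M(\tau):=\|1_{B_1}\mathcal R(\tau)1_{B_1}\|\lesssim\tau^{N-1}\qquad(\tau\ge1).\tag{$R_N$}$$
The following cases are known; see the introduction of [CSGS].

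* Smooth nontrapping obstacles satisfy $(R_0)$ for either boundary condition (Melrose–Sjöstrand, Vainberg).
* Two disjoint smooth convex Dirichlet obstacles of positive curvature satisfy $(R_N)$ for every $N>0$ (Ikawa, Burq).
* Two parallel squares with Dirichlet conditions satisfy $(R_2)$ [CSGS].
* For Dirichlet obstacles with an ellipse-shaped cavity, $M$ grows exponentially along a sequence [BCGLL].

We assume that $F\in C^k$, $k\ge1$, and that for $|u|\le1$
$$|F(u)|\lesssim|u|^p\omega(|u|),\qquad |F^{(j)}(u)|\lesssim|u|^{(p-j)_+}\quad(1\le j\le k),\tag{$F_k$}$$
with $\omega\ge0$ bounded and nondecreasing. The hypothesis of [SSW] is $(F_1)$ with $\omega=1$.

Fix a smooth radial $\psi$ with $0\le\psi\le1$, equal to $0$ near $\overline{B_1}$ and to $1$ near $\{|x|\ge2\}$. For $p_c<p<5$ put $\gamma=1-\frac2{p-1}$ and
$$D_\sigma(f,g)=\|\langle P\rangle^\sigma Pf\|+\|\langle P\rangle^\sigma g\|+\|f\|_{L^2(\Omega_2)}+\sum_{j\le1}\|\partial_\theta^j(\psi f,\psi g)\|_{\dot H^\gamma\times\dot H^{\gamma-1}(\mathbb R^2)}.$$
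The data space is the completion, in this norm, of the pairs with bounded support.

Solutions are weak solutions of locally finite energy. For data supported in $\overline{B_R}$ we mean, more precisely, that $u\in C_tD(P)\cap C_t^1L^2$, that $F(u)\in L^1_{\rm loc}L^2$, and that $u=0$ for $|x|>R+t$. Constants may depend on $R$.

### New results

**Theorem 1.** Let $p_c<p<5$ and $\omega=1$, and assume $(R_N)$ and $(F_k)$. In each case below, if $\varepsilon$ is small, (1.1) has a global solution with $\|u\|_{L^\infty_{t,x}}+\|\partial u\|_{L^\infty L^2}\lesssim\varepsilon$.

(i) $k=1$, $0<\sigma\le1$, $N<\sigma(p-1)$, and $D_\sigma(f,g)\le\varepsilon$.

(ii) $k\ge2$, $N<k(p-1)$, and $(f,g)$ has norm at most $\varepsilon$ in $H_0^{k+1}(\Omega_R)\times H_0^k(\Omega_R)$.

As in [SSW], powers $p\ge5$ are covered by lowering $p$. For smooth Dirichlet obstacles, Sobolev embedding shows that (1.2) dominates $D_\gamma$ when $f|_{\partial\Omega}=0$. So the case $N=0$, $\sigma=\gamma$ contains the theorem of [SSW] (see also Remark 5.3). Part (i) covers the two convex bodies and the two squares for every $p>p_c$.

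**Theorem 2.** Let $2<p\le p_c$ and $0<\sigma\le1$. Assume $(F_1)$, and $(R_N)$ with $N<\sigma(p-1)$. Let $f,g$ be supported in $\overline{B_R}$, with $\|\langle P\rangle^{1+\sigma}f\|+\|\langle P\rangle^\sigma g\|\le\varepsilon$ and $\varepsilon$ small.

(i) The solution is global if $p=p_c$ and
$$\int_0^1\omega(s)^{p_c}\,\frac{ds}s<\infty.\tag{1.3}$$

(ii) If $\omega=1$, the lifespan is at least $\exp(c\varepsilon^{-p(p-1)})$ for $p=p_c$, and at least $c\,\varepsilon^{-2p(p-1)/(2+3p-p^2)}$ for $2<p<p_c$.

The bounds in (ii) match the upper bounds of [LLWW].

**Theorem 3.** Let $d=1$ and $F(u)=|u|^{p_c}\omega(|u|)$, where $\omega:[0,\infty)\to[0,\infty)$ is nondecreasing and violates (1.3). Let $f,g\ge0$ have bounded support and not both vanish. Then (1.1) has no global solution, for any obstacle and either boundary condition.

With $\mathcal K=\emptyset$, Theorems 2(i) and 3 prove the two-dimensional case of the conjecture of [WZ].

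Let $\mathcal D_R$ be the Fréchet space $\bigcap_kH_0^k(\Omega_R;\mathbb R)$.

**Theorem 4.** The following are equivalent.

(a) $(R_N)$ holds for some $N$.

(b) For all $d$ and $R$, all smooth $F=O(|u|^4)$ and all $f,g\in\mathcal D_R^d$, the data $\varepsilon(f,g)$ give a global solution when $\varepsilon$ is small.

(c) For a non-meagre set of $g\in\mathcal D_7$ there are $p>1$ and $\varepsilon>0$ such that the complex equation $\Box u=|u|^p$ with data $(0,i\varepsilon g)$ has a global solution.

Thus, outside an obstacle with an elliptic cavity, the complex equation has no finite critical exponent. I do not know whether (a) is necessary for real scalar solutions, and I do not claim that the thresholds on $N$ in Theorems 1 and 2 are optimal.

### Method

We bound the solution pointwise by radial travelling waves. The two-dimensional difficulty is the monopole part of the scattered wave at low frequency. We show that it gains a logarithm, which cancels the logarithmic singularity of the free resolvent. The derivatives lost to trapping are paid for by energy estimates for $\partial_t^ju$, which lose nothing.

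Radial comparison goes back to John and to Lindblad and Sogge [LS]. The gluing of local and free estimates follows Smith and Sogge [SS]. The blow-up proofs use test functions as in [YZ, LLWW], Zhang's observation [Z] that a persistent source changes the critical exponent, and a separation of variables as in Burq [B].

## 2. Estimates near the obstacle

Write $\|y\|_{\Omega_R}$ for the norm in $L^2(\Omega_R)$, and $\Lambda(s)=\log(2+1/|s|)$. For a function $a$ of time, $\|a\|_{\ell^qL^\infty}$ is the $\ell^q$ norm of the sequence $\sup_{[j,j+1]}|a|$. In Sections 2–5, sums over $\lambda$ are dyadic.

For $\lambda\ge1$, $R<R'$ and $y\in D(P^2)$,
$$\|\nabla y\|_{\Omega_R}\lesssim\lambda\|y\|_{\Omega_{R'}}+\lambda^{-1}\|P^2y\|_{\Omega_{R'}},\qquad \|y\|_{L^\infty}\lesssim\lambda\|y\|+\lambda^{-1}\|P^2y\|.\tag{2.1}$$
The first bound is Caccioppoli's inequality. The second follows from $\|e^{-tP^2}\|_{L^2\to L^\infty}\lesssim1+t^{-1/2}$ [D, Ch. 2], which gives $\|(\lambda^2+P^2)^{-1}\|_{L^2\to L^\infty}\lesssim\lambda^{-1}$. Cutting off, and using interior $H^2$ estimates and interpolation, we obtain for $0<\delta<1$
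$$[y]:=\|y\|_{L^\infty(\Omega_2)}+\|[\Delta,\psi]y\|_{H^\delta}\lesssim\lambda^{1+\delta}\|y\|_{\Omega_4}+\lambda^{\delta-1}\|P^2y\|_{\Omega_4}.\tag{2.2}$$

The spectrum of $P$ is absolutely continuous, and the cut-off resolvent is continuous up to $\mathbb R\setminus\{0\}$ [Wi]. Also $\mathcal R(-\tau)=\overline{\mathcal R(\tau)}$ for real $\tau$. If $\tau>0$ and $h$ is supported in $B_R$, $R\ge1$, then
$$\mathcal R(\tau)h=\sum_nc_nH_n(\tau r)e^{in\theta}\quad(r\ge R),\qquad H_n=H_n^{(1)}.\tag{2.3}$$
We use that $|H_n(s)|$ decreases in $s>0$, and that $|H_n(s)|^2\le\frac2\pi(s^2-n^2)^{-1/2}$ for $s>|n|$ [Wa, §§13.73–74].

With $\mathcal R_0$ the free resolvent,
$$\mathcal R=\psi\mathcal R_0\psi+\mathcal R\big(1-\psi^2+[\Delta,\psi]\mathcal R_0\psi\big).\tag{2.4}$$
This also holds for a cutoff that vanishes near $\mathcal K$ and equals $1$ outside $B_1$. Combine that version and its transpose with the free bounds $\|\chi\mathcal R_0\chi\|_{L^2\to H^j}\lesssim\tau^{j-1}$, $j=0,1$. It follows that $(R_N)$ is unchanged if $B_1$ is replaced by any larger disc. So, after rescaling, data supported in a fixed disc may be assumed supported in $\overline{B_1}$.

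**Lemma 2.1.** For $0<|\tau|\le2$, the norm $\|1_{B_R}\mathcal R(\tau)1_{B_R}\|$ is $O(1)$ in the Dirichlet case and $O(\Lambda(\tau))$ in the Neumann case.

*Proof.* It suffices to take $\tau>0$ small. Let $y=\mathcal R(\tau)h$ be as in (2.3), and let $y_0=c_0H_0(\tau R)$ be its mean on $|x|=R$. By monotonicity of $|H_n|$ and the logarithmic behaviour of $H_0$ at zero,
$$-\operatorname{Re}\int_{|x|=R}\bar y\,\partial_ry=-\pi R\sum_n|c_n|^2\,\partial_r|H_n(\tau r)|^2\Big|_{r=R}\gtrsim\frac{|y_0|^2}{\Lambda(\tau)}.$$
Green's formula gives
$$\|\nabla y\|_{\Omega_R}^2+\Lambda(\tau)^{-1}|y_0|^2\lesssim\tau^2\|y\|_{\Omega_R}^2+\|h\|\,\|y\|_{\Omega_R}.$$
By Poincaré's inequality, the left side is $\gtrsim\|y\|^2_{\Omega_R}$ in the Dirichlet case and $\gtrsim\Lambda(\tau)^{-1}\|y\|^2_{\Omega_R}$ in the Neumann case. Absorb the $\tau^2$ term. ∎

Let $\Pi_1=1_{[0,1]}(P)$, and $\Pi_\lambda=1_{(\lambda/2,\lambda]}(P)$ for $\lambda\ge2$.

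**Lemma 2.2.** Under $(R_N)$, for $\lambda\ge1$ and $2\le q\le\infty$,
$$\|e^{-itP}\Pi_\lambda\phi\|_{\ell^qL^\infty L^2(\Omega_4)}\lesssim\lambda^{N/q}\|\phi\|.$$

*Proof.* By Stone's formula, $(R_N)$ and Lemma 2.1, the spectral density of $P$, cut off to $\Omega_R$ on both sides, has norm $O(\langle\tau\rangle^N)$. Kato's $TT^*$ argument [K] then gives $\|e^{-itP}\Pi_\lambda\phi\|_{L^2(\mathbb R\times\Omega_R)}\lesssim\lambda^{N/2}\|\phi\|$.

For $\lambda=1$, Sobolev's inequality in $t$ gives the case $q=2$. For $\lambda\ge2$ let $W=P^{-1}e^{-itP}\Pi_\lambda\phi$. By (2.1), $\|\partial W\|_{L^2(\mathbb R\times\Omega_5)}\lesssim\lambda^{N/2}\|\phi\|$. The local energy inequality $\|\partial W(t)\|_{\Omega_4}\le\|\partial W(s)\|_{\Omega_5}$, valid for $|t-s|\le1$, now gives the case $q=2$. Interpolate with the trivial case $q=\infty$. ∎

## 3. Majorants and free waves

For $2<p<5$ set
$$\frac1\mu=\min\Big(\frac2{p-1},\frac12+\frac1p\Big),\qquad\kappa=\frac1\mu-\frac12,\qquad\gamma=\frac12-\kappa,\qquad\nu=\begin{cases}p-1,&p>3,\\ p,&p\le3.\end{cases}$$
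Then $0<\kappa<\frac12$ and $2<\nu\le p$. The minimum equals $\frac2{p-1}$ exactly when $p\ge p_c$, so $\gamma$ agrees with its earlier definition.

Let $\varphi_\lambda(s)=\lambda\langle\lambda s\rangle^{-2}$ and $w(s)=\Lambda(s)\langle s\rangle^{-1/2}$. Then $\varphi_\lambda*\varphi_\lambda\approx\varphi_\lambda$. For $\lambda\le1$ and $0<b\le\frac12$,
$$\langle\lambda x\rangle^{-1/2}\lesssim w(\lambda\langle x\rangle)\lesssim\min\big(\Lambda(\lambda)\langle\lambda x\rangle^{-1/2},\,(\lambda\langle x\rangle)^{-b}\big).\tag{3.1}$$

**Definition.** A *majorant of size $\varepsilon$* is a function
$$\mathcal M(t,x)=\sum_\pm\Big[\langle x\rangle^{-1/2}(\varphi_1*\alpha)(t\pm|x|)+\sum_{\lambda\le1}w(\lambda\langle x\rangle)(\varphi_\lambda*\alpha_\lambda)(t\pm|x|)\Big],$$
where $\alpha,\alpha_\lambda\ge0$ and $\|\alpha\|_{L^\nu}+\big\|\lambda^{-\kappa}\|\alpha_\lambda\|_{L^2}\big\|_{\ell^p}\le\varepsilon$.

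Every $a\in\ell^\nu L^\infty$ satisfies $|a|\lesssim\varphi_1*\alpha$ for a step function $\alpha$ with $\|\alpha\|_{L^\nu}=\|a\|_{\ell^\nu L^\infty}$.

We use two real interpolation identities [BL, Ch. 5]. The first is $(L^{q_0}(X),L^{q_1}(X))_{\theta,r}=L^{q,r}(X)$ for $q_0\ne q_1$. The second is $(\ell^{q}_{s_0}(X),\ell^{q}_{s_1}(X))_{\theta,r}=\ell^r_s(X)$ for $s_0\ne s_1$, where the subscript denotes the weight $\lambda^s$.

**Lemma 3.1.** If $\frac1q+\frac1r<\frac12$ and $2\le m\le\min(q,r)$, then
$$\big\|\langle\lambda x\rangle^{-1/2}(\varphi_\lambda*\alpha)(t\pm|x|)\big\|_{L^q_tL^r_x}\lesssim\lambda^{\frac1m-\frac1q-\frac2r}\|\alpha\|_{L^m}.$$

*Proof.* By scaling take $\lambda=1$, and assume $\alpha\ge0$. On $[n,n+1]$ the function $\varphi_1*\alpha$ is comparable to a constant $A_n$, and $\|A_n\|_{\ell^m}\lesssim\|\alpha\|_{L^m}$. For $t\in[j,j+1]$ the $L^r_x$ norm is
$$\lesssim\|\langle n-j\rangle^{\frac1r-\frac12}A_n\|_{\ell^r_n}\le\|\langle n-j\rangle^{\frac1r-\frac12}A_n\|_{\ell^m_n}.$$
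Take the $\ell^q_j$ norm and apply Minkowski's inequality, noting that $\langle j\rangle^{1/r-1/2}\in\ell^q$. ∎

**Lemma 3.2.** Let $\mathcal M$ be a majorant of size $\varepsilon$.

(a) $\mathcal M\lesssim\varepsilon\langle x\rangle^{-1/2}$ and $\|\mathcal M\|_{\ell^\nu L^\infty L^\infty_x}\lesssim\varepsilon$. If $p>3$, then also $\|\mathcal M\|_{L^pL^{2p}}\lesssim\varepsilon$.

(b) If $0<b\le\frac12$ and $\frac1m=\frac1\mu-b\in(0,\frac1p]$, then $\mathcal M\le\langle x\rangle^{-b}\sum_\pm A(t\pm|x|)$ for some $A$ with $\|A\|_{L^m}\lesssim\varepsilon$.

*Proof.* (a) The pointwise bound follows from (3.1) and $\|\varphi_\lambda*\alpha_\lambda\|_{L^\infty}\lesssim\lambda^{1/2+\kappa}\varepsilon$.

For the other two bounds apply Lemma 3.1, with $m=\nu$ for $\alpha$ and $m=2$ for $\alpha_\lambda$. The terms with $\alpha_\lambda$ contribute $\Lambda(\lambda)\lambda^{1/\mu-1/\nu}\varepsilon$ and $\Lambda(\lambda)\lambda^{1/\mu-2/p}\varepsilon$ respectively. Both are summable over $\lambda\le1$. Since $\mathcal M$ changes by a bounded factor in unit time, $L^\nu_t$ may be replaced by $\ell^\nu L^\infty$.

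(b) Take $A=C\big(\varphi_1*\alpha+\sum_\lambda\lambda^{-b}\varphi_\lambda*\alpha_\lambda\big)$. The first term is bounded in $L^m$ because $\nu\le m$. For every $q\ge2$,
$$\|\lambda^{-b}\varphi_\lambda*\alpha_\lambda\|_{L^q}\lesssim\lambda^{\frac12-\frac1q-b}\|\alpha_\lambda\|_{L^2},$$
and the exponent equals $-\kappa$ at $q=m$. Real interpolation between values of $q$ on either side of $m$ bounds the sum in $L^m$ by $\big\|\lambda^{-\kappa}\|\alpha_\lambda\|_{L^2}\big\|_{\ell^m}$. Finally, $\ell^p\subset\ell^m$. ∎

Let $E$ be space-time convolution with the forward fundamental solution
$$\mathcal E(t,r)=\tfrac1{2\pi}(t^2-r^2)^{-1/2}1_{t>r}\ge0.$$
Write $\hat a(\tau)=\int e^{i\tau t}a\,dt$. Let $S_\lambda=\beta(D_t/\lambda)$ be a Littlewood–Paley decomposition in time, with $\beta$ even and supported in $\frac12\le|\tau|\le2$.

For $\tau>0$ we have $\hat{\mathcal E}=\frac i4H_0(\tau r)$, and $|\partial_s^j(e^{-is}H_0(s))|\lesssim s^{-j}w(s)$. Two integrations by parts give $|S_\lambda\mathcal E(t,r)|\lesssim w(\lambda r)\varphi_\lambda(t-r)$. A logarithm is locally square integrable, so
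$$\|S_\lambda\mathcal E(t,|\cdot-y|)\|_{L^2(B_4)}\lesssim w(\lambda\langle y\rangle)\,\varphi_\lambda(t-|y|)\qquad(\lambda\le2).\tag{3.2}$$

Extend functions on $\Omega$ by zero. Put $G^*(x)=\operatorname{ess\,sup}_{|y|=|x|}|G(y)|$ and $\|G\|_{\mathcal L^r}=\|G^*\|_{L^r(\mathbb R^2)}$.

**Lemma 3.3.** Let $G$ have bounded support, with $\|G\|_{L^{\mu,p}\mathcal L^1}+\|G\|_{L^1\mathcal L^2}\le\varepsilon$. Then on $|x|\ge1$ the function $|EG|$ is bounded by a majorant of size $C\varepsilon$, and
$$\big\|\lambda^{-\kappa}\Lambda(\lambda)^{-1}\|S_\lambda EG\|_{L^2(\mathbb R\times B_4)}\big\|_{\ell^p(\lambda\le1)}\lesssim\varepsilon.\tag{3.3}$$

*Proof.* Put
$$a_\lambda(\xi)=\sum_\pm\iint\langle\lambda y\rangle^{-1/2}\varphi_\lambda(\xi-s\pm|y|)\,G^*(s,y)\,dy\,ds.$$
The dual of Lemma 3.1, with $m=2$ and $r=\infty$, gives $\|a_\lambda\|_{L^2}\lesssim\lambda^{1/q-1/2}\|G^*\|_{L^qL^1}$ for all $1<q<2$. By real interpolation,
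$$\big\|\lambda^{-\kappa}\|a_\lambda\|_{L^2}\big\|_{\ell^p}\lesssim\varepsilon.$$
Together with (3.2) and (3.1), this proves (3.3).

Next, $|EG|\le EG^*$. On radial functions $E$ has kernel $1_{t>0}\int_0^\infty\sin(t\tau)J_0(\tau r)J_0(\tau r')\,d\tau$ with respect to $r'dr'$. Insert $\beta(\tau/\lambda)$, and write $J_0(s)$ as a combination of $e^{\pm is}$ with symbols of order $-\frac12$. Two integrations by parts bound the resulting kernel by
$$C\langle\lambda r\rangle^{-1/2}\langle\lambda r'\rangle^{-1/2}\sum_{\pm,\pm}\varphi_\lambda(t\pm r\pm r').$$
Hence $|EG|\lesssim\sum_\pm\sum_\lambda\langle\lambda x\rangle^{-1/2}a_\lambda(t\pm|x|)$.

The terms with $\lambda\le1$ have the required form, since $a_\lambda\lesssim\varphi_\lambda*a_\lambda$. For $\lambda>1$ use $\langle\lambda y\rangle^{-1/2}\le(\lambda|y|)^{-1/2}$ and $\sum_j\|\varphi_\lambda\|_{L^2(j,j+1)}\lesssim\lambda^{1/2}$. The Cauchy–Schwarz and Young inequalities give $\|a_\lambda\|_{\ell^2L^\infty}\lesssim\|G\|_{L^1\mathcal L^2}$. So $\sum_{\lambda>1}\lambda^{-1/2}a_\lambda$ is $O(\varepsilon)$ in $\ell^\nu L^\infty$, which handles these terms on $|x|\ge1$. ∎

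**Lemma 3.4.** Let $0<\delta<1$. If $Q$ is supported in $[-1,1]\times B_2$ and $\iint Q=0$, then for $|x|\ge2$
$$|EQ(t,x)|\lesssim|x|^{-1/2}\langle t-|x|\rangle^{-3/2}\|Q\|_{L^1H^\delta}.$$

*Proof.* For $t-|x|<-3$ we have $EQ=0$. For $t-|x|\ge6$ use the cancellation and $|\nabla\mathcal E|\lesssim t^{-1/2}(t-r)^{-3/2}$. It remains to show that $|EQ|\lesssim|x|^{-1/2}\|Q\|_{L^1H^\delta}$.

Every source $q$ supported in $[-1,1]\times B_3$ with integral zero satisfies $\|Eq(t)\|\lesssim\|q\|_{L^1H^{-1}}$, uniformly in $t$. This follows from Plancherel's theorem, because
$$\Big|\iint e^{\pm is|\xi|-iy\cdot\xi}q\,dy\,ds\Big|\lesssim|\xi|\,\|q\|_{L^1H^{-1}}\qquad(|\xi|\le1).$$
The fields $Z$ commute with $E$ and preserve this class of sources. Hence $\sum_{|a|\le j}\|Z^aEq(t)\|\lesssim\|q\|_{L^1H^{j-1}}$ for $j=1,2$. Sobolev's inequality in $(r,\theta)$ on $\{|r-|x||\le1\}\times S^1$ yields
$$|Eq(t,x)|\lesssim|x|^{-1/2}\|q\|_{L^1L^2}^{1-\delta/2}\|q\|_{L^1H^1}^{\delta/2}.$$
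Using differences of compactly supported spatial mollifiers, write $Q=\sum_{\lambda\ge1}q_\lambda$ with $q_\lambda$ in this class and $\|q_\lambda\|_{L^1H^j}\lesssim\lambda^{j-\delta}\|Q\|_{L^1H^\delta}$ for $j=0,1$. The resulting factors $\lambda^{-\delta/2}$ are summable. ∎

## 4. The linear estimate

On $[0,T]$, $T\ge1$, define
$$\|G\|_Y=\|G\|_{L^{\mu,p}\mathcal L^1}+\|G\|_{L^1\mathcal L^2}+\sum_{j=1}^k\|\partial_t^jG\|_{L^1L^2}.$$
Let $v_0$ be the free wave on $\mathbb R^2$ with data $(\psi f,\psi g)$.

**Proposition 4.1.** Assume $(R_N)$, $0<\sigma\le k$ and $N<\sigma\nu$. Let $u_{tt}+P^2u=G$ on $[0,T]$, where $f,g,G$ are real and have bounded support. Put $z=u_t-iPu$, and suppose that
$$\|G\|_Y+\|z(0)\|+\|f\|_{\Omega_2}+\|(\psi f,\psi g)\|_{\dot H^\gamma\times\dot H^{\gamma-1}}+\sup_{\lambda\ge1}\lambda^{\sigma-k}\|\partial_t^k\Pi_\lambda z(0)\|\le\varepsilon.$$
Then $|u|\le|v_0|+\mathcal M$ on $[0,T]\times\Omega$ for a majorant $\mathcal M$ of size $C\varepsilon$. The constant is independent of $T$ and of the supports.

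*Proof.* Extend $G$ past $T$ by a reflection of order $k$, cut off before $T+1$. This changes its $Y$ norm by a bounded factor, so we may work on $[0,\infty)$. Set $u=G=0$ for $t<0$, and define
$$v=1_{t>0}v_0+E(\psi G),\qquad Q=-[\Delta,\psi]u,\qquad h(t)=\int Q\,dx=\int u\,\Delta\psi\,dx.$$
Then
$$\psi u=v+EQ.\tag{4.1}$$

*Step 1: low time frequencies.* Plancherel's theorem in polar coordinates gives $\|v_0(\cdot,x)\|_{\dot H^{-\kappa}(\mathbb R)}\lesssim\varepsilon$ for each $x$, since $\gamma=\frac12-\kappa$. Multiplication by $1_{t>0}$ is bounded on this space, because $0<\kappa<\frac12$. Therefore (3.3) holds with $v$ in place of $EG$.

For real $\tau\ne0$ we have $\hat u=\mathcal R(\tau)\Xi$ and $\hat v=\mathcal R_0(\tau)\psi\Xi$, where $\Xi=\hat G+g-i\tau f$. Let $0<|\tau|\le2$ and $V(\tau)=\|\hat v(\tau)\|_{L^2(B_4)}$. Since $\|\Xi\|_{\Omega_4}\lesssim\varepsilon$, the identity (2.4), Caccioppoli's inequality and Lemma 2.1 give
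$$\|\hat u\|_{\Omega_4}\lesssim V+\varepsilon\ \ \text{(Dirichlet)},\qquad\|\hat u\|_{\Omega_4}\lesssim\Lambda(\tau)(V+\varepsilon)\ \ \text{(Neumann)}.\tag{4.2}$$
We claim that in both cases
$$|\hat h(\tau)|\lesssim\Lambda(\tau)^{-1}V(\tau)+\varepsilon.\tag{4.3}$$

In the Neumann case $1-\psi\in D(P^2)$. So $\hat h=\int(1-\psi)(\tau^2\hat u+\Xi)$, and (4.3) follows.

In the Dirichlet case take $\tau>0$. By (4.1), the mean of $\hat u-\hat v$ on the circle of radius $r\in(2,3)$ is
$$\tfrac i4H_0(\tau r)\int J_0(\tau|y|)\hat Q(\tau,y)\,dy.$$
Since $|H_0(\tau r)|\approx\Lambda(\tau)$, (4.2) bounds the integral by $C\Lambda(\tau)^{-1}(V+\varepsilon)$. Replacing $J_0$ by $1$ changes it by $O(\tau^2(V+\varepsilon))$. This proves (4.3).

From (4.3), (4.2) and the bound (3.3) for $v$, using $0<\kappa<\frac12$, we conclude that
$$\big\|\lambda^{-\kappa}\|S_\lambda h\|_{L^2}\big\|_{\ell^p(\lambda\le1)}\lesssim\varepsilon,\qquad\int_{0<|\tau|\le1}\|\hat u\|_{\Omega_4}^2\,d\tau\lesssim\varepsilon^2.\tag{4.4}$$

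*Step 2: the region near the obstacle.* Fix $0<\delta<\min(1,\sigma-N/\nu)$. With $[\,\cdot\,]$ as in (2.2), we claim that
$$\big\|[u(t)]\big\|_{\ell^\nu L^\infty}\lesssim\varepsilon.\tag{4.5}$$
For $t>0$ we have $z_t+iPz=G$. Hence, for $\lambda\ge2$,
$$\Pi_\lambda z=(iP^{-1})^k\partial_t^k\Pi_\lambda z-\sum_{j<k}(iP^{-1})^{j+1}\Pi_\lambda\partial_t^jG.$$
Apply Duhamel's formula and Lemma 2.2 to the first term. For the others use $\|\partial_t^jG\|_{\ell^1L^\infty L^2}\lesssim\|G\|_Y$. Since $Pu=-\operatorname{Im}z$, we get
$$\|P^{2j}\Pi_\lambda u\|_{\ell^\nu L^\infty L^2(\Omega_4)}\lesssim\lambda^{2j-1}\big(\lambda^{N/\nu-\sigma}+\lambda^{-1}\big)\varepsilon\qquad(j=0,1).$$
By (2.2) and the choice of $\delta$, these pieces sum to give (4.5) for $(1-\Pi_1)u$.

Lemma 2.2 also bounds $\Pi_1u_t$ and $P^2\Pi_1u$ in $\ell^2L^\infty L^2(\Omega_4)$ on $t>0$. By (2.2) and Sobolev's inequality in $t$, it remains to bound $\Pi_1u$ in $L^2(\mathbb R\times\Omega_4)$. We estimate its Fourier transform in $L^2$.

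* For $|\tau|\ge\frac12$, the function $-i\tau\Pi_1\hat u-\Pi_1f$ is the transform of $1_{t>0}\Pi_1u_t$, which we have just bounded. Moreover $\|\Pi_1f\|_{\Omega_4}\le\|f\|_{\Omega_4}+\|Pf\|\lesssim\varepsilon$.
* For $0<|\tau|\le\frac12$, use (4.4) and the spectral bound $\|(1-\Pi_1)\hat u\|\lesssim\|(1-\Pi_1)\Xi\|\lesssim\varepsilon$.

So $\Pi_1u$ is the sum of an $L^2$ function of norm $O(\varepsilon)$ and a polynomial in $t$. The polynomial is zero because $u=0$ for $t<0$. This proves (4.5), and with it the proposition on $|x|\le2$.

*Step 3: the scattered wave.* On $|x|\ge2$, by (4.1) and Lemma 3.3, it remains to bound $EQ$.

Fix $\chi\in C_c^\infty(B_2)$ with integral one, and let $S=\sum_{\lambda\le1}S_\lambda$. We have $h-Sh=h_1'$, where $h_1$ is the convolution of $h$ with a bounded, rapidly decreasing function. Take a smooth partition of unity $\vartheta_j(t)=\vartheta(t-j)$ with $\operatorname{supp}\vartheta\subset[-1,1]$. Then
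$$Q=(Sh)\chi+\sum_{j\in\mathbb Z}Q_j,\qquad Q_j=\vartheta_j(Q-h\chi)+(\vartheta_jh_1)'\chi.$$
All terms decay rapidly as $t\to-\infty$, so $E$ may be applied term by term.

Each $Q_j$ has integral zero. By (4.5), the sequence $\|Q_j\|_{L^1H^\delta}$ is $O(\varepsilon)$ in $\ell^\nu$. Lemma 3.4 and Young's inequality give $\sum_j|EQ_j|\le\langle x\rangle^{-1/2}a(t-|x|)$ with $\|a\|_{\ell^\nu L^\infty}\lesssim\varepsilon$.

Finally, $Sh=\sum_{\lambda\le1}S_\lambda h$ in $L^\nu$, and $(\mathcal E*_x\chi)(\cdot,x)\in L^{\nu'}$ for each $x$. So $E$ may again be applied term by term. By (3.2), used at the frequencies $\lambda/2,\lambda,2\lambda$,
$$|E((S_\lambda h)\chi)(t,x)|\lesssim w(\lambda\langle x\rangle)\,(\varphi_\lambda*|S_\lambda h|)(t-|x|).$$
By (4.4), the sum of these terms is bounded by a majorant of size $C\varepsilon$. ∎

## 5. Proof of Theorems 1 and 2

Put $\Theta=1$ if $p>p_c$. If $p\le p_c$, put
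$$\Theta^p=1+\int_1^Ts^{(3p-p^2)/2}\,\omega(s^{-1/2})^p\,ds.$$
We show that the solution exists on $[0,T]$, $T\ge1$, with uniform bounds, whenever $\Theta\varepsilon^{p-1}\le c$. This proves both theorems, because $(3p-p^2)/2=-1$ at $p=p_c$.

Multiply $F$ by a cutoff supported in $|u|\le1$ and equal to one for $|u|\le\frac12$. The new $F$ is globally Lipschitz, so the modified problem has a global solution, and it suffices to prove the stated bounds for it. By finite speed of propagation and continuous dependence, we may assume that the data have bounded support.

In Theorems 1(ii) and 2 we rescale so that the data are supported in $\overline{B_1}$, which makes $v_0=0$. In Theorem 1(ii) we also take $\sigma=k$ and, by density, $f,g\in C_c^\infty(\Omega_1)$.

**Lemma 5.1.** In the setting of Theorem 1(i), $v_0$ is $O(\varepsilon)$ in $L^{p\mu}\mathcal L^p$, $L^p\mathcal L^{2p}$, $L^{p-1}L^\infty$ and $L^\infty L^\infty$.

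*Proof.* We use [SSW, Proposition 1.2]: if $\frac1q+\frac1r<\frac12$ and $q<\infty$, then
$$\|e^{it\sqrt{-\Delta}}\phi\|_{L^q_tL^r_{|x|}L^2_\theta}\lesssim\|\phi\|_{\dot H^s(\mathbb R^2)},\qquad s=1-\tfrac2r-\tfrac1q.$$
The pair $(p\mu,p)$ is admissible because $p>p_c$, and it has $s=\gamma$. Apply the estimate to $v_0$ and $\partial_\theta v_0$ to get the first bound.

By interior elliptic regularity, $D_\sigma$ also controls $(\psi f,\psi g)$ in $\dot H^{1+\sigma}\times\dot H^\sigma$. This gives the last bound.

For the pairs $(p,2p)$ and $(p-1,\infty)$ we have $\gamma<s\le\frac{1+\gamma}2$. Use $\|a\|_{L^\infty_\theta}^2\lesssim\|a\|_{L^2_\theta}\|a\|_{H^1_\theta}$. The part of $v_0$ at spatial frequency $\lambda$ then contributes at most $C\varepsilon\min(\lambda^{s-\gamma},\lambda^{s-(1+\gamma+\sigma)/2})$, which is summable. ∎

**Lemma 5.2.** Suppose that on $[0,T]$ we have $|u|\lesssim|v_0|+\mathcal M$, with $\mathcal M$ of size $\varepsilon$, and $\sum_{j=1}^k\|\partial_t^ju\|_{L^\infty L^2}\lesssim\varepsilon$. If $\varepsilon$ is small, then $\|F(u)\|_Y\lesssim\Theta\varepsilon^p$.

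*Proof. The $L^{\mu,p}\mathcal L^1$ norm for $p>p_c$.* Choose $b$ with
$$\tfrac1\mu-\tfrac1p<b<\min\big(\tfrac12,\tfrac2p\big).$$
This is possible because $p>p_c>3$. With $A$ and $m$ from Lemma 3.2(b),
$$\|\mathcal M(t)\|_{L^p}^p\lesssim(|\cdot|^{1-bp}*A^p)(t).$$
Here $0<bp-1<1$, $m>p$ and $1+\frac1\mu=\frac pm+(bp-1)$. The Hardy–Littlewood–Sobolev inequality gives $\|\mathcal M\|_{L^{p\mu}L^p}\lesssim\varepsilon$. Now use Lemma 5.1 and $L^\mu\subset L^{\mu,p}$.

*The same norm for $p\le p_c$.* Here $v_0=0$, and $|u|\le\langle x\rangle^{-1/2}$ by Lemma 3.2(a). Lemma 3.2(b) applies with $b=\frac12$ and $m=p$. Therefore
$$\|F(u(t))\|_{\mathcal L^1}\lesssim(W*A^p)(t),\qquad W(s)=\langle s\rangle^{1-p/2}\omega(\langle s\rangle^{-1/2}).$$
The function $W$ is nonincreasing in $|s|$, and $p/\mu-1=p/2$. So every translate of $W$ has $L^{\mu,p}(0,T)$ norm at most
$$C\Big(\int_0^Ts^{p/2}W(s)^p\,ds\Big)^{1/p}\lesssim\Theta.$$
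Since $L^{\mu,p}$ is normable and $\|A^p\|_{L^1}\lesssim\varepsilon^p$, Minkowski's inequality gives the claim.

*The $L^1\mathcal L^2$ norm.* For $p>3$ it is at most $C\|u\|^p_{L^p\mathcal L^{2p}}\lesssim\varepsilon^p$. For $p\le3$ we have $\omega=1$, $\nu=p$ and $\Theta\gtrsim T^{1/p}\ge T^{1-1/\mu}$. Hence
$$\|F(u)\|^2_{L^1\mathcal L^2}\le\|F(u)\|_{L^1L^\infty}\|F(u)\|_{L^1\mathcal L^1}\lesssim\varepsilon^p\cdot T^{1-1/\mu}\Theta\varepsilon^p\lesssim\Theta^2\varepsilon^{2p}.$$

*Time derivatives.* We have $\int_0^T\|u\|_{L^\infty}^{p-1}dt\lesssim\Theta\varepsilon^{p-1}$; for $p\le3$ this uses Hölder's inequality and $T^{1/p}\lesssim\Theta$. This settles $k=1$.

For $k\ge2$, fix $x$, a unit time interval $I$, and $1\le j\le k$. The derivative $\partial_t^jF(u)$ is a sum of terms $F^{(i)}(u)[\partial_t^{j_1}u,\dots,\partial_t^{j_i}u]$ with $j_l\ge1$ and $\sum j_l=j$. The Gagliardo–Nirenberg inequality on $I$ reads
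$$\|\partial_t^{j_l}u\|_{L^{2j/j_l}(I)}\lesssim\|u\|_{L^\infty(I)}^{1-j_l/j}\|u_t\|_{H^{j-1}(I)}^{j_l/j}.$$
Since $(p-i)_++i-1\ge p-1$, Hölder's inequality and integration in $x$ give
$$\|\partial_t^jF(u)\|_{L^2(I\times\Omega)}\lesssim\varepsilon\|u\|^{p-1}_{L^\infty(I\times\Omega)}.$$
Sum over $I$ by Lemma 3.2(a), recalling that here $v_0=0$ and $\nu=p-1$. ∎

**The iteration.** Let $u_{-1}=0$, and let $u_n$ solve the linear problem with data $(f,g)$ and source $G=F(u_{n-1})$. Assume inductively that $\|G\|_Y\le\varepsilon$. We check the last hypothesis of Proposition 4.1.

* If $k=1$, it follows from $\partial_t\Pi_\lambda z(0)=-iP\Pi_\lambda z(0)+\Pi_\lambda G(0)$ and $\|G(0)\|\lesssim\varepsilon$.
* If $k\ge2$, then for small $t$ the iterates coincide with those of the Cauchy problem on $\mathbb R^2$. The latter are $O(\varepsilon)$ in $\bigcap_{j\le k+1}C^j([0,1];H^{k+1-j})$, uniformly in $n$. This follows from the energy inequality, the chain rule and $H^1\subset L^r$ for $2\le r<\infty$. Hence $\|\partial_t^jz(0)\|\lesssim\varepsilon$ for $j\le k$.

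The energy inequality gives $\|\partial_t^jz\|_{L^\infty L^2}\lesssim\varepsilon$ for $j<k$. Proposition 4.1, applied to each component, and Lemma 5.2 now give
$$\|F(u_n)\|_Y\le C\Theta\varepsilon^p\le\varepsilon,\qquad\|u_n\|_{L^\infty_{t,x}}+\|\partial u_n\|_{L^\infty L^2}\le C\varepsilon.$$
This closes the induction. Since $F$ is globally Lipschitz, $u_n$ converges in $C([0,T];D(P))\cap C^1([0,T];L^2)$. The limit satisfies $|u|\le C\varepsilon\le\frac12$, so it solves the original equation. ∎

**Remark 5.3.** The theorem of [SSW] also asserts that $Z^au(t)\in L^{p-1}$ for $|a|\le1$. Under its hypotheses we recover this as follows. Since $\nabla F(u)\in L^1L^2$, we have $\partial u\in L^\infty H^\gamma\subset L^\infty L^{p-1}$. Also $u(t)-f\in L^2\cap L^\infty$. Finally, $U=\partial_\theta(\psi u)$ solves $\Box U=F'(u)U+\partial_\theta Q$, with $F'(u)\in L^\infty_{\rm loc}L^2$ and $\partial_\theta Q\in L^\infty\dot H^{\gamma-1}$. Multiplication by an $L^2$ function maps $\dot H^\gamma$ to $\dot H^{\gamma-1}$. Gronwall's inequality, applied to angular difference quotients, gives $U(t)\in\dot H^\gamma\subset L^{p-1}$.

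## 6. Proof of Theorem 3

### A preliminary inequality

Let $\Phi=1$ in the Neumann case. In the Dirichlet case let $\Phi$ be the Green function of $\Omega$ with pole at infinity. It is positive and harmonic, vanishes on $\partial\Omega$, and is comparable to $\log(2+|x|)$ for $|x|\ge1$.

Let $p>1$. Let $u$ be a real or complex global solution with $F\ge0$, data of bounded support, and $\operatorname{Re}g\ge0$. Take $\zeta_T=\zeta(t/T)^{2p'}$, where $\zeta\ge0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Test the real part of the equation against $\Phi\zeta_T$. Since $|\zeta_T''|\lesssim T^{-2}\zeta_T^{1/p}$, Hölder's inequality gives, for $T\ge2$,
$$\iint F(u)\Phi\zeta_T\lesssim T^{-2}\Big(\iint|u|^p\Phi\zeta_T\Big)^{1/p}(T^3\log T)^{1/p'}.\tag{6.1}$$

Now let $p=p_c$, and suppose that $u$ is a global solution as in Theorem 3, with data supported in $\overline{B_1}$. Failure of (1.3) forces $\omega>0$ on $(0,\infty)$. Since $|u|^p\le1+F(u)/\omega(1)$, (6.1) gives
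$$\int_0^T\!\!\int|u|^p\Phi\lesssim T^C.\tag{6.2}$$
In particular, for $t\ge4$,
$$m(t):=t^{p/2-2}\int_t^{2t}\!\!\int_{|x|\ge t'/2}|u(t',x)|^p\,dx\,dt'\lesssim t^C.$$

### Test functions

For real $0<\lambda\le1$ let
$$\phi_\lambda=\psi I_0(\lambda r)+(P^2+\lambda^2)^{-1}[\Delta,\psi]I_0(\lambda r).$$
It solves $\Delta\phi_\lambda=\lambda^2\phi_\lambda$ with the boundary condition. Consider, for $r\ge1$, the functions
$$I_0(\lambda r)-\frac{I_0(\lambda)}{K_0(\lambda)}K_0(\lambda r),\qquad I_0(\lambda r)+\frac{I_1(\lambda)}{K_1(\lambda)}K_0(\lambda r),$$
continued as constants for $r\le1$. The first vanishes at $r=1$ and is a weak subsolution. The second is $C^1$ and is a weak supersolution. Both differ from $\phi_\lambda$ by $H^1$ functions. The maximum principle gives $\phi_\lambda>0$ in $\Omega$ and
$$I_0(\lambda r)-I_0(\lambda)\le\phi_\lambda\lesssim\langle\lambda r\rangle^{-1/2}e^{\lambda r},\qquad\phi_\lambda\lesssim\Phi e^{\lambda r}.\tag{6.3}$$
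For the last bound in the Dirichlet case, compare the subharmonic function $\phi_\lambda$ with $C\Phi$ on $\Omega_1$.

For $s=1/\lambda\ge1$ put
$$J(t)=\int u\,\phi_\lambda\,dx,\qquad\Gamma(s,t)=\lambda^{3/2}e^{-\lambda t}J(t).$$

### Lower bounds for $\Gamma$

We have $J''-\lambda^2J=\int F(u)\phi_\lambda\ge0$, with $J(0),J'(0)\ge0$. Every term in Duhamel's formula for $J$ is therefore nonnegative. The data terms give
$$\int_1^2\Gamma(s,t)^p\,ds\ge c>0\qquad(t\ge6).\tag{6.4}$$
For $s\ge4$ and $t\ge3s$, keep only the source in the region $s\le t'\le2s$, $|x|\ge t'/2$. There $\phi_\lambda\gtrsim1$ by (6.3), and $e^{-\lambda t}\sinh\lambda(t-t')\gtrsim1$. Also $F(u)\ge\omega(s^{-2})(|u|^p-s^{-2p})$. Since $(3-p)/2=-1/p$, we obtain
$$\Gamma(s,t)\gtrsim s^{-1/p}\,\omega(s^{-2})\big(m(s)-Cs^{1-3p/2}\big).\tag{6.5}$$

### An upper bound for $\Gamma$

Fix $t\ge4$. For $r=t+1-\xi\in[t/2,t+1]$ put $a(\xi)=t^{1/2}\int|u(t,r,\theta)|\,d\theta$, and let $a=0$ otherwise. Then
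$$\|a\|_{L^p}^p\lesssim t^{p/2-1}\int_{|x|\ge t/2}|u(t)|^p\,dx.$$
By (6.3),
$$\Gamma(s,t)\lesssim\int_0^\infty e^{-\eta}a(s\eta)\,d\eta+e^{-t/(2s)}\int|u(t)|\Phi\,dx.$$
By Minkowski's inequality, the first term has $L^p(ds)$ norm at most $C\|a\|_{L^p}$.

Let $t_n=e^{n^2}$, $n\ge1$. If $s\le t_n$ and $t\ge t_{n+1}$, then $t/s\ge e^{\sqrt{\log t}}$, so $e^{-t/(2s)}$ decays faster than any power of $t$. Averaging over $[t,2t]$ and using (6.2), we get
$$\inf_{t'\ge t}\int_1^{t_n}\Gamma(s,t')^p\,ds\lesssim m(t)+t^{-1}\qquad(t\ge t_{n+1}).\tag{6.6}$$

### The contradiction

By (6.4) and (6.6), $m(t)\gtrsim1$ for large $t$. So the error terms in (6.5) and (6.6) can be absorbed. Put $y_n=\inf_{t\ge t_n}m(t)$ and $\omega_j=\omega(t_{j+1}^{-2})^p$. There are $c>0$ and $n_0$ such that, for $n\ge n_0$,
$$c\le y_n\le e^{Cn^2},\qquad y_{n+2}\ge c+c\sum_{j=n_0}^nj\,\omega_j\,y_j^p.$$
The sequence $\omega_j$ is nonincreasing, and $\sum j\omega_j=\infty$ because (1.3) fails. Hence $V_n=cn\,\omega_{3n}$ satisfies $\sum V_n=\infty$.

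For $n\le j\le3n$ we have $y_{j+2}\ge V_ny_j^p$. Iterating $n$ times gives
$$(V_ny_n^{p-1})^{p^n}\le V_ny_{3n}^{p-1}\le e^{Cn^2}.$$
Thus $V_ny_n^{p-1}$ is bounded.

Define $x_{n_0}=x_{n_0+1}=c$ and $x_{n+2}=x_{n+1}+V_nx_n^p$. By induction $x_n\le y_n$. So $V_nx_n^{p-1}$ is bounded, and $x_{n+2}\lesssim x_n$. Therefore
$$x_{n+1}^{1-p}-x_{n+2}^{1-p}\ge(p-1)\,x_{n+2}^{-p}\,V_nx_n^p\gtrsim V_n.$$
The left side has a finite sum. This contradicts $\sum V_n=\infty$. ∎

## 7. Proof of Theorem 4

Theorem 1(ii), with $p=4$ and $k>\max(1,N/3)$, gives (a)⇒(b). The smooth nonlinearity $|u|^4$ on $\mathbb C=\mathbb R^2$ gives (b)⇒(c). It remains to deduce (a) from (c), and we may assume $\mathcal K\ne\emptyset$. Below, the exponent $C$ may change from line to line.

*Step 1: global existence forces linear decay.* Put
$$y_g(t)=P^{-1}\sin(tP)g,\qquad A_T(g)=\frac1T\int_0^T\!\!\int_{\Omega_7}|y_g|\Phi.$$
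Suppose that $u$ is a global solution of $\Box u=|u|^p$ with data $(0,i\varepsilon g)$. The nonlinearity is real, so $\operatorname{Im}u=\varepsilon y_g$ exactly. By (6.1),
$$\varepsilon^p\int_0^T\!\!\int|y_g|^p\Phi\lesssim T^{3-2p'}\log T.$$
Since $3-2p'<1$, Hölder's inequality puts $g$ in one of the sets
$$\{g\in\mathcal D_7:\ A_T(g)\le nT^{-1/n}\text{ for all }T\ge2\},\qquad n\in\mathbb N.$$
These sets are closed, convex and symmetric. By (c), one of them has an interior point, and hence contains a neighbourhood of zero. So there are $k$ and $\delta>0$ with
$$A_T(g)\lesssim T^{-\delta}\|g\|_{H^k}\qquad(g\in\mathcal D_7,\ T\ge2).\tag{7.1}$$
This extends to complex $g$.

*Step 2: quasimodes cannot be very accurate.* Let $\tau\ge2$. Let $\phi\in D(P^2)$ be supported in $B_6$, with $\|\phi\|=1$ and $\|(P^2-\tau^2)\phi\|\le\rho$, where $0<\rho\le1$. We claim that $\rho\gtrsim\tau^{-C}$.

By (2.1), $\|\nabla\phi\|+\|\phi\|_{L^\infty}\lesssim\tau$. Let $d_{\mathcal K}$ be the distance to $\mathcal K$. The layer $\{0<d_{\mathcal K}<\eta\}$ has area $O(\eta)$. Mollify $1_{d_{\mathcal K}>2\eta}\,\phi$ at scale $\eta=c\tau^{-2}$. This gives $g\in C_c^\infty(\Omega_7)$ with
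$$\|g\|\le1,\qquad\|g-\phi\|\le\tfrac12,\qquad\|g\|_{H^k}\lesssim\tau^{2k}.$$
By the spectral theorem,
$$\big|\langle y_g(t),\phi\rangle-\tau^{-1}\sin(t\tau)\langle g,\phi\rangle\big|\le t^2\rho.$$
Take $T=c(\tau\rho)^{-1/2}$ with $c$ small. If $T<2$, the claim holds. Otherwise the average of $|\langle y_g,\phi\rangle|$ over $[0,T]$ is $\gtrsim\tau^{-1}$.

In the Neumann case this average is also $\lesssim\tau A_T(g)$. In the Dirichlet case, Harnack chains give $\Phi\gtrsim d_{\mathcal K}^{\,C}$ on $\Omega_7$, and Poincaré's inequality gives $\|y_g\|_{\Omega_7}\lesssim1$. Splitting at $d_{\mathcal K}=\eta'$, the average is
$$\lesssim\tau\,\eta'^{-C}A_T(g)+\tau\,\eta'^{1/2}.$$
The last term is absorbed if $\eta'=c\tau^{-4}$. In both cases $A_T(g)\gtrsim\tau^{-C}$. Then (7.1) gives $T\lesssim\tau^C$, which is the claim.

*Step 3: a large resolvent produces a quasimode.* Suppose that $\tau\ge2$ and $M=M(\tau)\ge2$. Choose $h$ supported in $B_1$ so that $y=\mathcal R(\tau)h$ satisfies $\|y\|_{\Omega_7}=1$ and $\|h\|\le2/M$. Expand $y$ as in (2.3) for $r\ge1$. Green's formula and the Bessel Wronskian give
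$$4\sum_n|c_n|^2=|\operatorname{Im}\langle h,y\rangle|\le2/M.$$
By (2.1) and the trace theorem, $\sum_n|c_nH_n(\tau)|^2\lesssim\tau^2$.

If $|n|\le4\tau$, then $|H_n(\tau r)|\le1$ for $r\ge5$. If $|n|>4\tau$, Bessel's equation shows that the decreasing function $q(r)=|H_n(\tau r)|^2$ satisfies
$$(r\partial_r)^2q\ge2(n^2-\tau^2r^2)q\ge\tau^2q\qquad(1\le r\le2).$$
Hence $q(1)\ge\cosh(\tau\log2)\,q(r)$ for all $r\ge2$. It follows that
$$\|y\|^2_{L^2(5<|x|<7)}\lesssim\rho_1^2,\qquad\rho_1^2:=M^{-1}+\tau^22^{-\tau}.$$

Let $\chi\in C_c^\infty(B_6)$ equal one on $B_{11/2}$. Then $\|\chi y\|\ge1-C\rho_1$. By Caccioppoli's inequality on the annulus, $\|(P^2-\tau^2)\chi y\|\lesssim\tau\rho_1$. So either $\tau\rho_1\gtrsim1$, or Step 2 applies to $\chi y/\|\chi y\|$. In both cases $\rho_1\gtrsim\tau^{-C}$. Thus $M(\tau)\lesssim\tau^{2C}$ for large $\tau$, which is (a). ∎
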